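\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,epigraph}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\vol}{vol}

\title{Generalised numerical semigroups in a box}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract} We determine, in every dimension, the exponential
growth-rate of the number of generalised numerical semigroups with a
given Frobenius element. We do the same for irreducible semigroups and for
semigroups with a given corner. The proof combines a container argument
with a sharp inequality for sums of subsets of a
cube\footnote{Math. class: 20M14, 05A16, 11B30.}.
\end{abstract}

\section{Introduction}

\epigraph{La derni\`ere chose qu'on trouve en faisant un ouvrage est de
savoir celle qu'il faut mettre la premi\`ere.}{\textit{Blaise Pascal}}

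A \emph{generalised numerical semigroup} of dimension $d$
is a submonoid $S$ of $\mathbb N^d$ whose set of \emph{gaps}
$\mathbb N^d\setminus S$ is finite, see \cite{FPU}. We call it simply a
\emph{semigroup}. Its \emph{genus} $g(S)$ is the number of its gaps.
We order $\mathbb R^d$ coordinatewise. A largest gap, if there is one, is
the \emph{Frobenius element} of $S$. A semigroup is \emph{irreducible}
if it is not the intersection of two strictly larger semigroups.
The \emph{corner} of $S$ is $F+(1,\ldots,1)$, where $F$ is the
coordinatewise maximum of all gaps, see \cite{BTT}.

We fix $d\geq 1$. Given a vector $F=(F_1,\ldots,F_d)$ of strictly positive
integers, we write
$$B=\{x\in\mathbb N^d\ \vert\ x\leq F\},\qquad
N=|B|=\prod_{i=1}^d(F_i+1),\qquad f=\min_iF_i\ .$$
Let $n(F)$ be the number of semigroups with Frobenius element $F$,
let $n_{\rm irr}(F)$ be the number of irreducible ones among them, and let
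$n_{\rm cor}(F)$ be the number of semigroups with corner $F+(1,\ldots,1)$.

For $d=1$, Wilf \cite{Wilf} asked for the order of magnitude of
$n(F)=n_{\rm cor}(F)$. Backelin \cite{Backelin} showed that it is
$2^{F/2}$, and that $n_{\rm irr}(F)$ is of order $2^{F/6}$.
Singhal and Lin \cite{SL} studied Wilf's question in higher dimension.
They proved upper and lower bounds which show that $n(F)^{1/N}$ is close to
$\sqrt 3$ when $d$ is large. Bounds for $n_{\rm cor}(F)$ are
due to Bernardini, Ten\'orio and Tizziotti \cite{BTT}.
These bounds leave exponential gaps. To our knowledge, none of the three
growth-rates was known in any dimension $d\geq 2$.
(Counting by genus alone is a different problem, for which we refer to
\cite{FPU} and \cite{Li}.)

The answer involves the distribution function
$$\Phi(a)=\Phi_d(a)=\vol\{t\in[0,1]^d\ \vert\ t_1+\cdots+t_d\leq a\},
\qquad a\in\mathbb R\ .$$

\begin{thm}\label{thmmain} We set
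\begin{align*}
c_d&=\frac{\log 3}{2}-\min_{d/3\leq a\leq d/2}
\Big(\Phi(a)\log\frac32+\Phi(d-2a)\log 2\Big),\\
\sigma_d&=\max_{a\geq 0}\big(\Phi(2a)-\Phi(a)\big)
\end{align*}
and $\eta=1/f+N^{-1/(2d+4)}\log N$. We have then
\begin{align}
\log n(F)&=\big(c_d+O(\eta)\big)N,\label{eqfrob}\\
\log_2 n_{\rm irr}(F)&=\big(1/2-\Phi(d/3)+O(\eta)\big)N,\label{eqirr}\\
\log_2 n_{\rm cor}(F)&=\big(\sigma_d+O(\eta)\big)N,\label{eqcor}
\end{align}
with implied constants depending only on $d$.

In particular, $n(F)^{1/N}$ tends to $e^{c_d}$ when all coordinates of $F$
tend to infinity, whatever their relative sizes.
\end{thm}

We show also that almost all semigroups with Frobenius element $F$ have genus
$(\gamma_d+o(1))N$ for an explicit constant $\gamma_d$,
see Theorem \ref{thmgenus}. The first values are
$$\begin{array}{c|c|c|c|c}
d&e^{c_d}&1/2-\Phi(d/3)&\sigma_d&\gamma_d\\
\hline
1&\sqrt2&1/6&1/2&3/4\\
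2&1.451\ldots&5/18&3/5&0.713\ldots\\
3&1.505\ldots&1/3&(10+\sqrt{15})/20&0.693\ldots
\end{array}$$
where
$$c_2=\frac{\log 3}{2}-\frac{2\log 2\,\log(3/2)}{\log 24},\qquad
c_3=\frac{\log 2}{2}+\frac{\log(3/2)}{4}\sqrt{\frac{3\log(3/2)}{\log 24}}\ .$$

\begin{rem} Theorem \ref{thmmain} gives asymptotics for logarithms. It is
thus less precise than Backelin's results for $d=1$, and we do not obtain
asymptotic equivalents for the numbers themselves.
\end{rem}

\begin{rem} The constant $\sigma_d$ occurs also as the largest
asymptotic density of a sum-free subset of $\{1,\ldots,n\}^d$, see
\cite{ER} for $d=2$, \cite{LS} for $d=3,4$ and \cite{KL} for general $d$.
We do not use these results.
\end{rem}

Our argument has parallels with Bacher's proof \cite{Bacher} of the asymptotics for
numerical semigroups of given genus. Bacher takes the Frobenius number as a
\emph{pivot} and keeps only the conditions which involve it. These
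conditions couple positions exchanged by a reflection and define a spin model
whose partition function factorises. When the resulting bound is too weak, he
adds further pivots. What survives in the end are semigroups of depth at most
three. (Zhu \cite{Zhu} found a similar approach independently and works with
arbitrarily many pivots.)

We adapt Bacher's terminology to the box $B$. The reflection $x\longmapsto F-x$
alone gives the bound $n(F)\leq 3^{N/2}$, which appears in \cite{SL}.
We improve it by adding $o(N)$ pivots. The additional ingredient needed in
higher dimension is the following inequality.

An \emph{upper set} is a subset $U$ of $[0,1]^d$ such that $t\in U$ and
$t\leq t'\in[0,1]^d$ imply $t'\in U$. Its \emph{level} is the number
$\lambda(U)\in[0,d]$ defined by $\vol U=1-\Phi_d(\lambda(U))$.
Three upper sets $U_1,U_2,U_3$ form a \emph{free triple} if there are no points
$u_k\in U_k$ with $u_1+u_2+u_3\leq(1,\ldots,1)$.

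\begin{thm}\label{thmcube} Every free triple in $[0,1]^d$ satisfies
$$\lambda(U_1)+\lambda(U_2)+\lambda(U_3)\geq d\ .$$
\end{thm}

Equality holds for the three sets $\{t_1+\cdots+t_d>a_k\}$ whenever
$a_1,a_2,a_3\geq 0$ have sum $d$.

Several of our tools are borrowed. The reduction of Theorem \ref{thmcube}
to dimension two is modelled on Ehrhard's symmetrisation in Gauss space
\cite{Ehrhard}. Averaging an inequality for fibres over a suitable coupling
is used for sum-free sets in \cite{LS}, and the coupling which we need is
a known case of joint mixability, see \cite{WW}. Compressions of
sumsets in grids are classical, see for example \cite{BL}. Our choice of
pivots is an elementary instance of the container method of \cite{BMS}
and \cite{ST}. We include proofs for all these steps.

Section \ref{sectclosed} replaces semigroups by closed subsets of $B$.

Section \ref{sectdepth3} constructs closed sets of depth three and proves all
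lower bounds.

Section \ref{sectroad} outlines the proof of the upper bounds.

Section \ref{sectweak} studies the spin model attached to the pivot $F$.

Section \ref{sectcube} proves Theorem \ref{thmcube}, and Section
\ref{sectbox} transfers it to the box $B$.

Section \ref{sectpivots} introduces the additional pivots.

Section \ref{sectproof} finishes the proof of Theorem \ref{thmmain}.

Section \ref{sectgenus} determines the genus of a generic semigroup.

\section{Closed sets}\label{sectclosed}

A subset $A$ of $B$ is \emph{closed} if $0\in A$ and $(A+A)\cap B\subset A$.

\begin{prop}\label{propclosed} The map $S\longmapsto A=S\cap B$ is a bijection
from semigroups with all gaps in $B$ onto closed sets. We have
$g(S)=N-|A|$, and $S$ has Frobenius element $F$ if and only if $F\notin A$.
\end{prop}

\begin{proof} The set $\mathbb N^d\setminus B$ is stable under addition of
elements of $\mathbb N^d$. The union $A\cup(\mathbb N^d\setminus B)$ is
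therefore a monoid exactly when $A$ is closed. The rest follows from the
definitions.
\end{proof}

The reflection $x\longmapsto F-x$ acts on $B$ with at most one fixed point.
Its orbits of size two are called \emph{pairs}. Adapting the terminology of
\cite{Bacher}, we call a subset $A$ of $B$ \emph{weakly admissible} if
$A\cap(F-A)=\emptyset$. Closed sets avoiding $F$ are weakly admissible.

By \cite{CFPU}, a semigroup $S$ with Frobenius element $F$ is irreducible
if and only if $F-x\in S$ for every gap $x$ with $2x\neq F$. This means that
$A=S\cap B$ meets every pair.

The function $\Phi$ is $1$-Lipschitz, is strictly increasing on $[0,d]$ and
satisfies $\Phi(d-a)=1-\Phi(a)$ for all real $a$. It is convex on $[0,d/2]$,
and strictly so if $d\geq 2$. (Its derivative is the $d$-fold convolution power of
the uniform density on $[0,1]$.)

The \emph{height} of $x\in B$ is
$$\ell(x)=\sum_{i=1}^d\frac{x_i}{F_i}\ ,$$
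so that $\ell(F-x)=d-\ell(x)$. The \emph{cell} of $x$ is the product of the
intervals $[x_i/(F_i+1),(x_i+1)/(F_i+1)]$. Cells have volume $1/N$ and tile
$[0,1]^d$. Every point $t$ in the cell of $x$ satisfies
\begin{align}\label{eqcell}
|t_i-x_i/F_i|&\leq 1/f,\qquad i=1,\ldots,d\ .
\end{align}
It follows that, uniformly in $a$,
\begin{align}\label{eqheights}
|\{x\in B\ \vert\ \ell(x)\leq a\}|&=\Phi(a)N+O(N/f)\ ,
\end{align}
and the same estimate holds with $\ell(x)<a$.

We keep track of the genus by means of the polynomial
$$n(F;q)=\sum_{A\ \mathrm{closed},\ F\notin A}q^{N-|A|}\ ,$$
whose value at $q=1$ is $n(F)$. For $q>0$ we set
\begin{align*}
H(q,a)&=\frac{\log(q^2+2q)}{2}-\Phi(a)\log\frac{q+2}{q+1}-\Phi(d-2a)\log(q+1),\\
h(q)&=\max_{d/3\leq a\leq d/2}H(q,a)\ .
\end{align*}
Thus $h(1)=c_d$. Implied constants in estimates involving $q$ may depend on $q$.

\section{Closed sets of depth three}\label{sectdepth3}

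Given $a\in[0,d/2]$ and a subset $Y$ of $\{x\in B\ \vert\ a<\ell(x)\leq 2a\}$,
we set
$$A(Y)=\{0\}\cup Y\cup\{x\in B\ \vert\ \ell(x)>2a\}\ .$$
For $d=1$ and $a\geq 1/3$, all gaps are smaller than three
times the multiplicity. This explains the title of this Section.

\begin{lem}\label{lemconstruction} The set $A(Y)$ is closed. If $a\geq d/3$
and if $Y$ is weakly admissible and avoids $F$, then $A(Y)\setminus\{F\}$ is
also closed.
\end{lem}

\begin{proof} A sum of two non-zero elements of $A(Y)$ has height larger than
$2a$. This proves the first assertion. For the second one, suppose that
$x+y=F$ with $x,y\in A(Y)\setminus\{F\}$. Both elements are non-zero and have
thus height larger than $a$. Their heights are then smaller than $d-a\leq 2a$.
Hence $x,y\in Y$, which contradicts weak admissibility.
\end{proof}

\begin{prop}\label{proplower} For $q>0$ we have
\begin{align*}
\log n(F;q)&\geq\big(h(q)-O(1/f)\big)N,\\
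\log_2n_{\rm irr}(F)&\geq\big(1/2-\Phi(d/3)-O(1/f)\big)N,\\
\log_2n_{\rm cor}(F)&\geq\big(\sigma_d-O(1/f)\big)N\ .
\end{align*}
\end{prop}

\begin{proof} We fix $a\in[d/3,d/2]$ and sum $q^{N-|A|}$ over the sets
$A=A(Y)\setminus\{F\}$ of Lemma \ref{lemconstruction}. The sum is a product
over orbits of the reflection. A pair $\{x,F-x\}\neq\{0,F\}$ with
$\ell(x)\leq d/2$ contributes as follows:
$$\begin{array}{c|c|c}
\hbox{height of }x&\hbox{factor}&\hbox{number of pairs, up to }O(N/f)\\
\hline
a<\ell(x)&q^2+2q&(1/2-\Phi(a))N\\
d-2a<\ell(x)<a&q^2+q&(\Phi(a)-\Phi(d-2a))N\\
\ell(x)<d-2a&q&\Phi(d-2a)N
\end{array}$$
The last column comes from (\ref{eqheights}). There are $O(N/f)$ other orbits,
each contributing a factor at least $\min(1,q^2)$. The logarithm of the product
is therefore at least $(H(q,a)-O(1/f))N$. This proves the first inequality.

We take now $a=d/3$. Let $Y$ consist of all points of height $2d/3$ and of
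exactly one point in every pair with heights strictly between $d/3$ and $2d/3$.
The closed set $A(Y)\setminus\{F\}$ meets every pair. Counting the choices
for $Y$ gives the second inequality.

Finally, the maximum defining $\sigma_d$ is attained at some $a\in[1/2,d/2]$.
This is clear for $d=1$. For $d\geq 2$ it holds because $\Phi(2a)-\Phi(a)$ is
non-decreasing on $[0,d/4]$, by convexity, and non-increasing for $a\geq d/2$.
The $d$ points $F_ie_i$ (with $e_1,\ldots,e_d$ the standard basis) have height
$1\leq 2a$. If $Y$ avoids them, they are gaps, and $A(Y)$ defines a semigroup
with corner $F+(1,\ldots,1)$. The number of such sets $Y$ is
$2^{(\sigma_d+O(1/f))N}$.
\end{proof}

\section{Road map for the upper bounds}\label{sectroad}

A \emph{frame} consists of two sets $W\subset P\subset B$. It
\emph{holds} a set $A$ if $W\subset A\subset P$. Elements of $W$ are thus
imposed and elements outside $P$ are forbidden.

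The pivot $F$ bounds the number of weakly admissible sets held by a frame.
This bound is small if many elements are forbidden or imposed.

Additional pivots attach to every closed set a frame for which almost all sums
of two elements of $P$ which stay in $B$ belong to $W$. Only $e^{o(N)}$ frames
are needed.

Such a frame cannot have both few forbidden and few imposed elements.
Theorem \ref{thmcube} gives the exact trade-off: if the forbidden elements have
density $\Phi(a)$, then the imposed elements have density at least about
$\Phi(d-2a)$. These are the densities occurring in Section \ref{sectdepth3},
and so the upper and lower bounds meet.

\section{Weakly admissible sets}\label{sectweak}

\begin{prop}\label{propweak} Let $(W,P)$ be a frame and let
$D=(B\setminus P)\cup(F-W)$. For $q>0$, the sum of $q^{N-|A|}$ over all weakly
admissible sets $A$ held by $(W,P)$ is
$$O\left((q^2+2q)^{N/2}\left(\frac{q+1}{q+2}\right)^{|D|}(q+1)^{-|W|}\right)\ .$$
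At most $2^{N/2-|D|+1}$ of these sets meet every pair.
\end{prop}

\begin{proof} Every such set $A$ contains $W$ and avoids $D$. We may thus
assume $W\cap D=\emptyset$. The set $R=F-W$ is contained in $D$ and has
$|W|$ elements. If one point of a pair lies in $R$, the other one lies in $W$
and hence not in $D$.

The conditions on different orbits are independent. A pair with $j$ points in $D$
and $k$ points in $R$ contributes the following factor:
$$\begin{array}{c|c|c|c|c}
(j,k)&(0,0)&(1,0)&(1,1)&(2,0)\\
\hline
\hbox{factor at most}&q^2+2q&q^2+q&q&q^2
\end{array}$$
Each entry is at most
$$(q^2+2q)\left(\frac{q+1}{q+2}\right)^{j}(q+1)^{-k}\ .$$
Indeed, there is equality in the first three cases, and the last case amounts to
$q(q+2)\leq(q+1)^2$. The fixed point, if it exists, changes the product by a
bounded factor.

If some $A$ meets every pair, then no pair is contained in $D$. At least
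$|D|-1$ pairs meet $D$ in this case, and they leave no choice for $A$.
Every other pair leaves at most two choices.
\end{proof}

\section{Free triples in a cube}\label{sectcube}

This Section contains the proof of Theorem \ref{thmcube}.

We call lines parallel to $(1,\ldots,1)$ \emph{diagonals}. Inside the open cube,
the boundary of an upper set meets every diagonal at most once. Upper sets are
thus measurable and have the same volume as their interiors.

\subsection{Dimensions one and two}

For $d=1$, an upper set of level $a$ contains $(a,1]$, and the result is clear.

\begin{proof}[Proof of Theorem \ref{thmcube} for $d=2$]
Let $\psi_k(t)$ be the level of the fibre $\{s\in[0,1]\ \vert\ (t,s)\in U_k\}$.
We have $\int_0^1\psi_k=\Phi_2(\lambda(U_k))$, and the case $d=1$ gives
\begin{align}\label{eqfibres}
\psi_1(t_1)+\psi_2(t_2)+\psi_3(t_3)&\geq 1\qquad
\hbox{if }t_1,t_2,t_3\geq 0,\ t_1+t_2+t_3=1\ .
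\end{align}
Suppose that the three levels have sum smaller than $2$. We choose
$a_k>\lambda(U_k)$ with $a_1+a_2+a_3=2$, so that
$\int_0^1\psi_k<\Phi_2(a_k)$. Recall that $\Phi_2(a)=a^2/2$ on $[0,1]$ and
$\Phi_2(a)=1-(2-a)^2/2$ on $[1,2]$.

We assume first that $a_1,a_2,a_3\leq 1$. These numbers satisfy the triangle
inequalities. There exist thus vectors $v_1,v_2,v_3$ in $\mathbb R^3$ with
sum zero and with lengths $|v_k|=a_k/2$. Let $w$ be a uniform random point of the
unit sphere. By Archimedes' theorem, $t_k=a_k/2+\langle v_k,w\rangle$ is uniform
on $[0,a_k]$. Since $t_1+t_2+t_3=1$, taking expectations in (\ref{eqfibres}) gives
the contradiction
$$1\leq\sum_{k=1}^3\frac1{a_k}\int_0^{a_k}\psi_k<\sum_{k=1}^3\frac{a_k}{2}=1\ .$$

Otherwise we may assume $a_1>1$. We set $b=a_2+a_3=2-a_1<1$ and apply
(\ref{eqfibres}) to $(t_1,t_2,t_3)=(1-s,a_2s/b,a_3s/b)$. Integrating over
$s\in[0,1]$, we get
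$$1\leq\int_0^1\psi_1+\frac b{a_2}\int_0^1\psi_2+\frac b{a_3}\int_0^1\psi_3
<1-\frac{b^2}2+\frac{ba_2}2+\frac{ba_3}2=1\ ,$$
which is again absurd.
\end{proof}

\subsection{Symmetrisation}

Let $d\geq 3$. Given two indices $i\neq j$, we write points of $[0,1]^d$ as
$t=(t_i,t_j,w)$ with $w\in[0,1]^{d-2}$. The fibres $U_w\subset[0,1]^2$ of an
upper set $U$ are upper sets. We define
$$T_{ij}U=\{(t_i,t_j,w)\in[0,1]^d\ \vert\ t_i+t_j>\lambda(U_w)\}$$
(with levels taken in dimension two) and
$$M(U)=\int_U(t_1+\cdots+t_d)\,dt\ .$$

\begin{lem}\label{lemsym} The set $T_{ij}U$ is an upper set with the same volume
as $U$. We have $M(T_{ij}U)\geq M(U)$, with equality only if the two sets differ
by a null set. Applying $T_{ij}$ to all members of a free triple gives a free triple.
\end{lem}

\begin{proof} The fibre $U_w$ grows with $w$. Its level is thus non-increasing
in $w$, and $T_{ij}U$ is an upper set. Corresponding fibres of $U$ and $T_{ij}U$
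have equal areas. This gives the equality of volumes and the identity
$$M(T_{ij}U)-M(U)=\int_{U\triangle T_{ij}U}|t_i+t_j-\lambda(U_w)|\,dt\ ,$$
whose integrand is almost everywhere strictly positive.

Let $U_1,U_2,U_3$ be a free triple, and suppose that three points
$u_k\in T_{ij}U_k$ have sum at most $(1,\ldots,1)$. Their components $w_k$
then have sum at most $(1,\ldots,1)$, so the three fibres $(U_k)_{w_k}$ form a free
triple in $[0,1]^2$. The levels of these fibres add up to at least $2$.
The $i$-th and $j$-th coordinates of $u_1+u_2+u_3$ have therefore sum larger
than $2$, a contradiction.
\end{proof}

\begin{lem}\label{leminvariant} If an upper set $U$ differs from $T_{ij}U$ by a
null set for all $i\neq j$, then $U$ contains every point $t$ of $(0,1)^d$ with
$t_1+\cdots+t_d>\lambda(U)$.
\end{lem}

\begin{proof} Two upper sets $U,U'$ differing by a null set have the same
interior. Indeed, if $t$ is interior to $U$, then $U'$ contains a point which is
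strictly smaller than $t$ in all coordinates, and $t$ is interior to $U'$.

The set $T_{ij}U$ is invariant under translations parallel to $e_i-e_j$, as long
as one stays in the cube. The interior $V$ of $U$ is hence invariant under all
such translations, for all $i\neq j$, as long as one stays in the open cube.

Two distinct points $t,t'$ of the open cube with equal coordinate sums are joined
by finitely many of these translations: choose $i,j$ with $t_i<t_i'$ and
$t_j>t_j'$, move $t$ in the direction $e_i-e_j$ until one more coordinate agrees,
and repeat. Membership of a point of the open cube in $V$ depends therefore only
on its coordinate sum, and it is preserved when this sum increases.
The equality $\vol V=\vol U$ shows that the threshold is $\lambda(U)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmcube}}

\begin{proof}[Proof of Theorem \ref{thmcube} for $d\geq 3$]
We consider all free triples having the same levels $a_1,a_2,a_3$ as the given one.
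We claim that $M(U_1)+M(U_2)+M(U_3)$ attains its supremum among them.

Take a maximising sequence $(U_1^n,U_2^n,U_3^n)$. After extracting a subsequence,
the indicator functions converge at all rational points. Let $U_k$, respectively
$U_k'$, be the set of points lying in $U_k^n$ for all large $n$, respectively for
infinitely many $n$. These are upper sets with the same rational points.
There is a rational point between any two distinct points of a diagonal.
Hence $U_k'\setminus U_k$ meets every diagonal at most once and is a null set.
The indicator functions converge thus almost everywhere to that of $U_k$, and
volumes and values of $M$ converge as well. The triple $U_1,U_2,U_3$ is free, since
any three points $u_k\in U_k$ lie in $U_k^n$ for a common $n$. This proves the claim.

By maximality and Lemma \ref{lemsym}, each $U_k$ satisfies the hypothesis of
Lemma \ref{leminvariant}. If $a_1+a_2+a_3<d$, we choose $b_k>a_k$ with
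$b_1+b_2+b_3=d$. The points $(b_k/d,\ldots,b_k/d)$ belong to $U_k$ and have sum
$(1,\ldots,1)$. This contradicts freeness.
\end{proof}

\section{Almost free triples in a box}\label{sectbox}

Theorem \ref{thmcube} has the following consequence for arbitrary subsets of $B$.

\begin{prop}\label{propbox} Let $P,W\subset B$ and $\delta>0$. Suppose that at most
$\delta^{2d}N^2$ elements $(x,y)$ of $P\times P$ satisfy $x+y\in B\setminus W$.
There exists then $a\in[0,d]$ such that
\begin{align*}
|B\setminus P|&\geq\big(\Phi(a)-d(\delta+1/f)\big)N,\\
|W|&\geq\big(\Phi(d-2a)-d(\delta+1/f)\big)N\ .
\end{align*}
\end{prop}

The proof uses a rearrangement inequality on intervals.

\begin{lem}\label{leminterval} Let $X,Y,Z$ be subsets of $\{0,\ldots,n\}$. The number
of solutions of $x+y+z=n$ in $X\times Y\times Z$ does not increase if each set is
replaced by the final segment of $\{0,\ldots,n\}$ of the same size.
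\end{lem}

\begin{proof}[Proof of Lemma \ref{leminterval}]
Let $r=3(n+1)-|X|-|Y|-|Z|$ be the total number of missing elements. The final
segments give no solution if $r>n$, and $\binom{n-r+2}{2}$ solutions otherwise.
We may assume $r\leq n$.

A real polynomial $p(x,y)$ of degree at most $n$ which vanishes on
$\Delta=\{(x,y)\in\mathbb N^2\ \vert\ x+y\leq n\}$ is zero. Indeed, it has $n+1$
zeros on the line $y=0$ and is thus divisible by $y$, and the quotient is zero by
induction on $n$.

The product
$$L(x,y)=\prod_{c\notin X}(x-c)\prod_{c\notin Y}(y-c)\prod_{c\notin Z}(n-x-y-c),$$
with $c$ running through $\{0,\ldots,n\}$, has degree $r$. Its support in $\Delta$
corresponds to the set of solutions. Restricting $Lp$ to $\Delta$ embeds the space of
polynomials $p$ of degree at most $n-r$ into the space of functions on this support.
There are thus at least $\binom{n-r+2}{2}$ solutions.
\end{proof}

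\begin{proof}[Proof of Proposition \ref{propbox}]
We set $X_1=X_2=P$ and $X_3=F-(B\setminus W)$. The equation $x+y+z=F$ has at most
$\delta^{2d}N^2$ solutions in $X_1\times X_2\times X_3$.

We choose a direction $e_i$ and replace the intersection of each $X_k$ with each
line of this direction by the final segment of the same size. Lemma
\ref{leminterval}, applied to every relevant triple of lines, shows that the number
of solutions does not increase. Cardinalities and the equality $X_1=X_2$ are
preserved. A non-trivial step increases the total sum of all coordinates. After
finitely many steps, each $X_k$ is thus stable under increasing coordinates within $B$.

There is now no $(x,y,z)\in X_1\times X_2\times X_3$ with $x+y+z\leq(1-3\delta)F$.
Otherwise the vector $r=F-x-y-z$ has coordinates
$r_i\geq 3\delta F_i\geq\frac32\delta(F_i+1)$, and distributing $r$ among $x,y,z$
in all possible ways gives
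$$\prod_{i=1}^d\binom{r_i+2}{2}>\prod_{i=1}^d\frac{r_i^2}{2}>\delta^{2d}N^2$$
solutions. The upper sets
$$U_k=\{t\in[0,1]^d\ \vert\ \hbox{some }x\in X_k\hbox{ satisfies }
t_i\geq x_i/F_i+\delta\hbox{ for all }i\}$$
form therefore a free triple, with $U_1=U_2$.

We translate the union of the cells of $X_k$ by $(\delta+1/f)(1,\ldots,1)$.
By (\ref{eqcell}), the part remaining in the cube is contained in $U_k$. Hence
$\vol U_k\geq|X_k|/N-d(\delta+1/f)$, which means
$$|B\setminus X_k|\geq\big(\Phi(\lambda(U_k))-d(\delta+1/f)\big)N\ .$$
We take $a=\lambda(U_1)$. Theorem \ref{thmcube} gives $\lambda(U_3)\geq d-2a$,
and we have $|B\setminus X_3|=|W|$.
\end{proof}

\section{Additional pivots}\label{sectpivots}

\begin{prop}\label{propframes} There is a family $\mathcal F$ of at most
$e^{O(\eta N)}$ frames such that every closed set is held by a frame of $\mathcal F$,
and such that every $(W,P)\in\mathcal F$ satisfies
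\begin{align}\label{eqframe}
|B\setminus P|\geq\big(\Phi(a)-O(\eta)\big)N,\qquad
|W|&\geq\big(\Phi(d-2a)-O(\eta)\big)N
\end{align}
for some $a\in[0,d]$ depending on the frame.
\end{prop}

\begin{proof} We set $\epsilon=N^{-1/(2d+4)}$ and consider a closed set $A$. We choose
two sets of pivots in $A$. The first one determines the imposed elements and the
second one the forbidden elements.

Given $J\subset A$, we set $W=(J+J)\cap B$. Since $A$ is closed, $W\subset A$.
We call $(x,y)\in B\times B$ \emph{bad} if $x+y\in B\setminus W$, and we write
$\beta(X,Y)$ for the number of bad elements of $X\times Y$.

We put every element of $A$ into $J$ independently with probability $\epsilon$.
A point $s\in B$ with $r$ ordered representations as a sum of two elements of $A$
has at least $r/2$ unordered ones, and these involve disjoint sets of summands.
The probability that $s\notin W$ is thus at most $e^{-\epsilon^2r/2}$.
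Since $re^{-\epsilon^2r/2}\leq\epsilon^{-2}$, the expectation of $\beta(A,A)$ is at
most $N/\epsilon^2$. By Markov's inequality we can fix $J$ with
$$|J|\leq 3\epsilon N,\qquad\beta(A,A)\leq 3N/\epsilon^2\ .$$

Next, we put every element of $A$ into a set $K$ independently with probability
$\epsilon^3$, and we define
$$P_1=\{x\in B\ \vert\ (x,y)\hbox{ is bad for no }y\in K\}\ .$$
A point $x$ with $\beta(\{x\},A)=m$ belongs to $P_1$ with probability
$(1-\epsilon^3)^m$. We have $m(1-\epsilon^3)^m\leq\epsilon^{-3}$ and
$1-(1-\epsilon^3)^m\leq\epsilon^3m$. The expectations of $\beta(P_1,A)$ and of
$|A\setminus P_1|$ are therefore at most $N/\epsilon^3$ and
$\epsilon^3\beta(A,A)\leq 3\epsilon N$, respectively. We can fix $K$ with
$$|K|\leq 4\epsilon N,\qquad\beta(P_1,A)\leq 4N/\epsilon^3,\qquad
|A\setminus P_1|\leq 12\epsilon N\ .$$

Finally, we set
$$P_2=\{y\in B\ \vert\ \beta(P_1,\{y\})\leq\epsilon^{-4}\},\qquad P_0=P_1\cap P_2\ .$$
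We get $|A\setminus P_2|\leq\epsilon^4\beta(P_1,A)\leq 4\epsilon N$. The exceptional
set $E=A\setminus P_0$ has thus at most $16\epsilon N$ elements. Moreover
$$\beta(P_0,P_0)\leq\beta(P_1,P_2)\leq N/\epsilon^4=\epsilon^{2d}N^2\ .$$
The frame $(W,P)$ with $P=P_0\cup E$ holds $A$. Proposition \ref{propbox}, applied to
$P_0$ and $W$ with $\delta=\epsilon$, gives (\ref{eqframe}).

Let $\mathcal F$ be the family of frames obtained in this way from all closed sets.
The sets $W,P_1,P_2$ depend only on $J$ and $K$. A frame of $\mathcal F$ is therefore
determined by three subsets $J,K,E$ of $B$, each of size at most $16\epsilon N$.
This shows $|\mathcal F|\leq(N+1)^{48\epsilon N}=e^{O(\eta N)}$.
\end{proof}

\section{Proof of Theorem \ref{thmmain}}\label{sectproof}

\begin{lem}\label{lemrange} Let $(W,P)\in\mathcal F$ and
$D=(B\setminus P)\cup(F-W)$. There exists $a\in[d/3,d/2]$ such that
$$|D|\geq\big(\Phi(a)-O(\eta)\big)N,\qquad|W|\geq\big(\Phi(d-2a)-O(\eta)\big)N\ .$$
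\end{lem}

\begin{proof} We have $|D|\geq|B\setminus P|$ and $|D|\geq|W|$. If the number $a$
of (\ref{eqframe}) lies in $[d/3,d/2]$, we keep it. If it is larger, we replace it by
$d/2$ and use $\Phi(0)=0$. If it is smaller, then $d-2a>d/3$. In this case
$|D|\geq|W|\geq(\Phi(d/3)-O(\eta))N$, and we replace $a$ by $d/3$.
\end{proof}

\begin{prop}\label{propweighted} For every $q>0$ we have
$$\log n(F;q)=\big(h(q)+O(\eta)\big)N\ .$$
\end{prop}

\begin{proof} Proposition \ref{proplower} gives the lower bound. Every closed set
avoiding $F$ is weakly admissible and is held by a frame of $\mathcal F$.
By Proposition \ref{propweak} and Lemma \ref{lemrange}, the sets held by a given frame
contribute at most $e^{(H(q,a)+O(\eta))N}$ to $n(F;q)$, for some $a\in[d/3,d/2]$.
We sum over the $e^{O(\eta N)}$ frames.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Formula (\ref{eqfrob}) is the case $q=1$ of Proposition \ref{propweighted}.
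The lower bounds in (\ref{eqirr}) and (\ref{eqcor}) are contained in Proposition
\ref{proplower}.

Lemma \ref{lemrange} gives $|D|\geq(\Phi(d/3)-O(\eta))N$ for every frame of
$\mathcal F$. By the last assertion of Proposition \ref{propweak}, such a frame holds
at most $2^{(1/2-\Phi(d/3)+O(\eta))N}$ closed sets coming from irreducible semigroups
with Frobenius element $F$. Summing over $\mathcal F$ proves (\ref{eqirr}).

A frame holds $2^{|P|-|W|}$ sets altogether, and (\ref{eqframe}) gives
$$\frac{|P|-|W|}{N}\leq 1-\Phi(a)-\Phi(d-2a)+O(\eta)=\Phi(2a)-\Phi(a)+O(\eta)\ .$$
There are thus at most $2^{(\sigma_d+O(\eta))N}$ closed sets. Since a semigroup with
corner $F+(1,\ldots,1)$ has all its gaps in $B$, this proves (\ref{eqcor}).
\end{proof}

\section{The genus of a generic semigroup}\label{sectgenus}

The function $a\longmapsto H(1,a)$ has a unique maximiser $a_d$ in $[d/3,d/2]$.
It is indeed strictly increasing if $d=1$ and strictly concave if $d\geq 2$. We set
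$$\gamma_d=\frac23+\frac{\Phi(a_d)}{6}-\frac{\Phi(d-2a_d)}{2}\ .$$

\begin{thm}\label{thmgenus} For every $\theta>0$ there exists $\kappa>0$ with the
following property. If $f$ is large enough, the proportion of semigroups with
$|g(S)-\gamma_dN|\geq\theta N$ among all semigroups with Frobenius element $F$ is at
most $e^{-\kappa N}$.
\end{thm}

For $d=1$ we recover the typical genus $3F/4$ found by Singhal \cite{Singhal}.

\begin{proof}[Proof of Theorem \ref{thmgenus}]
The functions $H$ and $\partial H/\partial q$ are continuous, and maximisers of
$H(q,\cdot)$ tend to $a_d$ when $q\rightarrow 1$, by uniqueness. Hence $h$ is
differentiable at $1$, with
$$h'(1)=\frac{\partial H}{\partial q}(1,a_d)=\gamma_d\ .$$
For $q>1$, the proportion of semigroups with genus at least $(\gamma_d+\theta)N$ is
at most $q^{-(\gamma_d+\theta)N}n(F;q)/n(F;1)$. By Proposition \ref{propweighted}, the
logarithm of this bound is
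$$\big(h(q)-h(1)-(\gamma_d+\theta)\log q+O(\eta)\big)N\ .$$
The coefficient of $N$ is bounded above by a negative constant if we fix $q$ close
enough to $1$ and take $f$ large. The other tail is treated in the same way, with $q<1$.
\end{proof}

\begin{rem} We have $a_1=1/2$, which corresponds to putting arbitrary elements in the
upper half of $B$. For $d\geq 2$, the equality $\Phi'(0)=0$ implies $a_d<d/2$.
It is then better to allow a band of elements below the middle, at the price of imposing
all elements near $F$. In particular, $e^{c_d}>\sqrt2$ for all $d\geq 2$.
\end{rem}

\begin{rem} The definition of $c_d$ gives
$$\Phi_d(d/3)\log\frac32\ \leq\ \frac{\log 3}{2}-c_d\ \leq\ \Phi_d(d/3)\log 3\ .$$
The speed of convergence to the constant $\sqrt3$ of Singhal and Lin is thus, up to a
bounded factor, the probability that $d$ independent uniform variables in $[0,1]$ have
mean at most $1/3$.
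\end{rem}

\end{document}
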